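\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cl}{\mathcal}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{Stabilizing Gaussian Convolutions: Near-Optimal Quantized
Compressed Sensing without Dithering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of $K$-sparse unit vectors of $\R^N$ from the signs of
$M$ samples of their circular convolution with one Gaussian vector. For a fully
random Gaussian matrix, the attainable error is $K/M$ up to logarithms, and no
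matrix does better. For convolutions, the known error was about $(K/M)^{1/4}$,
and only for random sampling locations and $K\lesssim\sqrt N$. We prove that,
for every $K$ and every fixed set of locations, consistent reconstruction has
error $O(K\log^9N/M)$ with high probability, uniformly over all signals. No
dithering is used. A $B$-bit companded quantizer gains a further factor
$2^{-B}$. With random locations and mild undersampling, the number of one-bit
measurements matches the classical Gaussian bound, logarithm included. We also
show that normalized binary iterative hard thresholding reaches the error
$O(K\log^{11}N/M)$ with $O(\log M)$ fast Fourier transforms, and tolerates
adversarial bit flips. These results follow from one comparison theorem between
the rows of a Gaussian circulant matrix and the Gaussian law. Its proof
quantizes the spectrum of the signal and derives, from the quantized
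description, weights under which all dominant frequencies contribute equally.
\end{abstract}

\section{Introduction}

\subsection{Problem statement}

One-bit Compressed Sensing (CS) asks for the direction of a $K$-sparse signal
$x\in\R^N$, given only the signs of $M$ linear measurements $\Phi x$
\cite{BB}. The question is well understood when $\Phi$ has independent Gaussian
entries. Any sparse unit vector that is \emph{consistent} with the observed
signs is then within $O(\frac KM\log\frac{MN}{K})$ of that direction
\cite{JLBB}, and an iterative algorithm achieves this up to logarithms
\cite{MM}. A count of quantization cells shows that the order $K/M$ cannot be
improved by any matrix.

A matrix with $MN$ independent entries is, however, costly to build, store and
apply. A standard substitute is a subsampled random convolution, that is, a
partial circulant matrix. It needs $N$ random numbers and is applied by the
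fast Fourier transform (FFT). Without quantization, it performs like a Gaussian
matrix up to logarithms, whatever the sampling locations \cite{KMR}.

Whether this remains true after one-bit quantization has been open. Dirksen,
Jung and Rauhut \cite{DJR} showed that about
$\epsilon^{-4}K\log(N/K\epsilon)$ signs of a Gaussian convolution give accuracy
$\epsilon$. Their result requires random sampling locations and a sparsity of
order at most $\sqrt N$. It leaves three questions. Can the restriction on $K$
be removed? Can the locations be prescribed? Can $\epsilon^{-4}$ be replaced by
the optimal $\epsilon^{-1}$?

\subsection{Contributions}

We answer the three questions positively and simultaneously, up to logarithmic
factors. For any fixed set of $M$ locations, the normalized Hamming distance
between the sign patterns of two sparse vectors is proportional to their angle,
down to the scale $K\log^9N/M$ (Theorem~\ref{thm:embed}). Consistent
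reconstruction from $B$-bit measurements has error $O(2^{-B}K\log^9N/M)$
(Theorem~\ref{thm:cons}). For random locations,
$O(\epsilon^{-1}K\log(eN/K\epsilon))$ signs suffice whenever
$\epsilon\gtrsim K\log^9N/N$ (Proposition~\ref{prop:random}). Finally, a fast
and robust one-bit decoder has error $O(K\log^{11}N/M)$
(Theorem~\ref{thm:biht}).

Our method echoes the stabilization principle of Jacques, Hammond and
Fadili \cite{JHF}. They treat the distortion of a non-uniform quantizer as
heteroscedastic noise. From the quantized values alone, they compute weights
that equalize the contributions of the quantization bins. They use these
weights in a decoder, for matrices with independent Gaussian entries.

We treat another source of heteroscedasticity, and use weights in
the analysis. In a Gaussian convolution the frequencies carry independent
noises, whose variances follow the power spectrum of the signal. We quantize
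this spectrum more and more finely. At each stage, we compute from the
quantized description weights under which the dominant frequencies contribute
equally, within a factor $8$ (Proposition~\ref{prop:tree}). If their common
contribution is $\beta$, the description costs about $K/\beta$ bits, while
revealing the corresponding noise causes a fluctuation of variance $\beta/M$.
The product is $K/M$ at every stage, whatever the spectrum. This gives a
general comparison with the Gaussian law (Theorem~\ref{thm:main}), from which
the other results follow.

\subsection{Relation to prior work}

To our knowledge, \cite{DJR} is the best earlier result for our sensing model.
Other guarantees for structured matrices change the quantizer. Dirksen and
Mendelson \cite{DM} and Xu and Jacques \cite{XJ} add an independent random
dither to each measurement, and obtain errors of order $\sqrt{K/M}$ up to
logarithms. Dithering also lets them recover the norm and use non-Gaussian
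matrices, which is impossible in general from plain signs \cite{ALPV}. Feng,
Krahmer and Saab \cite{FKS} use $\Sigma\Delta$ quantization, which has memory.
The near-optimal rates of \cite{JLBB,MM,CY} concern independent rows. The
decoder we analyze comes from \cite{JLBB,FJPY}, and the reduction of its
convergence to an approximate invertibility condition from \cite{FJPY,MM,CY}.
What is new here is that a circulant matrix satisfies this condition.

Several ingredients of the proof have precedents. Covering sparse vectors in
the Fourier sup-norm by Maurey's method is standard \cite{RV,KMR}. Sorting
Fourier coefficients by magnitude through successive approximations underlies
the restricted isometry bounds of \cite{Bou,HR,BIK}. Revealing a Gaussian
vector gradually is in the spirit of stochastic localization \cite{Eld} and of
successive refinement \cite{EC}. Capping leverage scores by reweighting appears
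in \cite{CLMMPS}. From \cite{JHF} we take the companded quantizer of
Section~\ref{sec:model}.

\subsection{Paper organization}

Section~\ref{sec:model} presents the sensing model, the spectral weights and
the stabilized quantization of sparse signals. Section~\ref{sec:general} proves
the comparison theorem. Section~\ref{sec:deq} applies it to quantized CS.
The longer proofs are in the appendices.

\subsection{Notation}

We assume $N\ge3$ and $1\le K\le N$, and set $L=\log N>1$. The letters $C,c$
denote positive absolute constants whose values may change. Vectors of $\R^N$
are indexed by $\Z_N$, and $\cl S_K$ is the set of unit vectors with at most
$K$ nonzero entries. The Euclidean and Frobenius norms are $\|\cdot\|$ and
$\|\cdot\|_F$, and $\preceq$ is the positive semidefinite order. For a positive
definite $\Sigma$, let $\|z\|_\Sigma=\|\Sigma^{-1/2}z\|$. We set $\sign0=1$
and $t_+=\max(t,0)$. A standard Gaussian vector is denoted $\gamma$ in $\R^N$
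and $\zeta$ in $\R^3$.

For $X\in\R^{N\times3}$ with rows $X_j\in\R^3$, and $h\in\R^N$, we write
\[
(h*X)_i=\sum_jh_{i-j}X_j,\qquad
\wh X(\xi)=\sum_jX_j\,e^{-2\pi\mathrm i j\xi/N}\in\mathbb C^3 .
\]
The same notation applies to vectors. For $a,b,\alpha,r\ge0$, we say that $a$
and $b$ are \emph{$(\alpha,r)$-close} if $a\le e^\alpha(b+r)$ and
$b\le e^\alpha(a+r)$. When such relations are chained, the parameters $\alpha$
add and so do the parameters $r$.

\section{Quantization and Gaussian Convolutions}
\label{sec:model}

Let $g\sim\cl N(0,I_N)$ and fix $\Omega\subset\Z_N$ with $M\geq1$ elements.
The partial circulant matrix $\Phi$, with rows $\varphi_i$, is defined by
\[
(\Phi x)_i=\langle\varphi_i,x\rangle=(g*x)_i,\qquad i\in\Omega .
\]
Each $\varphi_i$ is a standard Gaussian vector, but the rows are shifts of one
another. A signal $x\in\cl S_K$ is observed through
\begin{equation}\label{eq:model}
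y=\cl Q_B[\Phi x].
\end{equation}
Here $\cl Q_B$ is the $B$-bit companded quantizer for a standard Gaussian
source, as in \cite{JHF}. It acts entrywise, and returns the index of the
left-closed bin containing its argument. Its thresholds are
$\cl G^{-1}(k2^{-B})$ for $1\le k<2^B$, where the compressor $\cl G$ is the
distribution function of $\cl N(0,3)$. For $B=1$ it records the sign.

\begin{example}
Let $K$ divide $N$, and let $x$ be the normalized indicator of the subgroup of
order $K$. Then $g*x$ is periodic and has only $N/K$ independent entries. All
of them are positive with probability $2^{-N/K}$. A deviation bound valid for
every sparse signal therefore cannot absorb a union bound over $\binom NK$
supports once $K$ is much larger than $\sqrt N$. Signals with concentrated
spectra must be counted separately from those with flat spectra.
\end{example}

Our applications involve up to three sparse vectors at a time. We therefore
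work on the set $\cl X_K$ of matrices $X\in\R^{N\times3}$ that have at most $K$
nonzero rows and columns of norm at most $1$. For an order larger than $N$,
this set is $\cl X_N$.

\subsection{Spectral Weights}

A \emph{weight} is a vector $\theta\in[0,1]^{\Z_N}$ with
$\theta_\xi=\theta_{-\xi}$. Let $D_\theta$ be the real symmetric circulant
matrix that multiplies frequency $\xi$ by $\theta_\xi$. If
$h=D_\theta^{1/2}\gamma$, Parseval's identity gives, for every
$X\in\R^{N\times3}$,
\begin{gather}
(h*X)_i\sim\cl N(0,X^TD_\theta X),\qquad
X^TD_\theta X=\tfrac1N\sum_\xi\theta_\xi\wh X(\xi)\wh X(\xi)^*,
\label{eq:cov}\\
\|h*X\|_F\le\|\gamma\|\,\max_\xi\theta_\xi^{1/2}\|\wh X(\xi)\|.
\label{eq:op}
\end{gather}

The weight $\theta_\xi$ will be the fraction of the variance of $g$ that is
still hidden at frequency $\xi$. To make this precise, write $g=b(1)$ for a
standard Brownian motion $b$ in $\R^N$. For each pair $\{\xi,-\xi\}$, let
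$\Pi_\xi$ be the orthogonal projector onto the real vectors with spectrum in
that pair. Summing over pairs, put
\[
g_\theta=\sum_{\{\xi,-\xi\}}\Pi_\xi\,b(1-\theta_\xi).
\]
The processes $\Pi_\xi b$ are independent. Hence
$g_\theta\sim\cl N(0,D_{1-\theta})$, and for $\theta'\le\theta$ the increment
$g_{\theta'}-g_\theta\sim\cl N(0,D_{\theta-\theta'})$ is independent of
$g_\theta$. The constant weights give $g_{\mathbf1}=0$ and $g_{\mathbf0}=g$.

With $\rho=N^{-5}$, define the \emph{hidden covariance} and the
\emph{contribution} of frequency $\xi$ by
\[
\Sigma(X,\theta)=\rho^2I+X^TD_\theta X,\qquad
\ell_\xi(X,\theta)=\theta_\xi\|\wh X(\xi)\|^2_{\Sigma(X,\theta)} .
\]
The matrix $\Sigma(X,\theta)$ is nondecreasing in $\theta$, and
$\ell_\xi=\ell_{-\xi}$. By \eqref{eq:cov},
\begin{equation}\label{eq:trace}
\tfrac1N\sum_\xi\ell_\xi(X,\theta)
=\tr\big(\Sigma(X,\theta)^{-1}X^TD_\theta X\big)\le3 .
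\end{equation}

\subsection{The Square-Root Compressor}

Averaging a test function $f$ over a hidden Gaussian part gives
$P_\Sigma f(z)=\E f(z+\Sigma^{1/2}\zeta)$. We must control empirical averages
as small as $K/M$, so their fluctuations have to be measured relative to their
size. The square root does this, as the next lemma shows (see
Appendix~\ref{app:reg}).

\begin{lemma}[\bf Smoothed Test Functions]\label{lem:reg}
Let $f:\R^3\to[1/N,1]$ be measurable and $\Sigma$ positive definite.
\begin{enumerate}
\item[(i)] The function $\sqrt{P_\Sigma f}$ is $\frac12$-Lipschitz for
$\|\cdot\|_\Sigma$.
\item[(ii)] The function $\log P_\Sigma f$ is $\sqrt{8L}$-Lipschitz for
$\|\cdot\|_\Sigma$.
\item[(iii)] If $\Sigma'\preceq(1+\tau)\Sigma$ and
$\Sigma\preceq(1+\tau)\Sigma'$ with $0<\tau\le1$, then
$|\log P_{\Sigma'}f-\log P_\Sigma f|\le11\tau L$.
\end{enumerate}
\end{lemma}

\subsection{Stabilized Quantization of Sparse Signals}

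Fix an accuracy $0<\tau\le1/10$. We now quantize $\cl X_K$ into cells, and
attach one weight to each cell.

\begin{definition}\label{def:cell}
A nonempty set $\cl C\subset\cl X_K$ is \emph{stabilized} by the weight
$\theta$ at level $\beta>0$ if, for all $X,X'\in\cl C$ and all $\xi$,
\begin{enumerate}
\item[(a)] $\ell_\xi(X,\theta)\le\beta$, and $\ell_\xi(X,\theta)\ge\beta/8$
whenever $\theta_\xi<1$;
\item[(b)] $\Sigma(X',\theta)\preceq(1+\tau)\Sigma(X,\theta)$;
\item[(c)] $\|\wh{X'}(\xi)-\wh X(\xi)\|_{\Sigma(X,\theta)}\le\tau\sqrt\beta$.
\end{enumerate}
\end{definition}

Condition (a) is the stabilization: the reweighted frequencies contribute
equally up to a factor $8$, and no other frequency exceeds the level $\beta$.
With \eqref{eq:trace}, it gives
\begin{equation}\label{eq:touched}
\#\{\xi:\theta_\xi<1\}\le24N/\beta .
\end{equation}
The following deterministic construction, proved in Appendix~\ref{app:tree}, is
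the core of the paper.

\begin{proposition}[\bf Stabilized Quantization Tree]\label{prop:tree}
Let $J=\lceil\log(24N^{32})/\log(4/3)\rceil$ and $\Gamma=CKL^2/\tau^2$. There
are finite partitions $\cl P_0,\dots,\cl P_J$ of $\cl X_K$, each refining the
previous one, with the following properties. Every cell of every $\cl P_j$ is
stabilized by some weight $\theta$ at some level $\beta$, and:
\begin{enumerate}
\item[(i)] cells of $\cl P_0$ have $\theta=\mathbf1$ and $\beta=3K$, and cells
of $\cl P_J$ have $\beta\le1/N$;
\item[(ii)] the parameters $(\theta',\beta')$ of a child and $(\theta,\beta)$
of its parent satisfy $\theta/2\le\theta'\le\theta$ and
$3\beta/4\le\beta'\le\beta$;
\item[(iii)] $\#\cl P_0\le e^{\Gamma/(3K)}$, and a cell of level $\beta$ has at
most $e^{\Gamma/\beta}$ children.
\end{enumerate}
\end{proposition}

\section{A General Comparison with the Gaussian Law}
\label{sec:general}

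\subsection{Two Elementary Steps}

Fix a measurable $f:\R^3\to[1/N,1]$ and set
\[
S(X,\theta)=\Big(\tfrac1M\sum_{i\in\Omega}
P_{\Sigma(X,\theta)}f\big((g_\theta*X)_i\big)\Big)^{1/2}.
\]
Up to the smoothing at scale $\rho$, the quantity $S(X,\mathbf1)^2$ is the
Gaussian mean of $f$, and $S(X,\mathbf0)^2$ is its empirical mean over the
measurements. We pass from one to the other by alternating two steps: revealing
more of $g$, and replacing $X$ by another point of its cell.

\begin{lemma}[\bf Revealing Step]\label{lem:reveal}
Let $\cl C$ be stabilized by $\theta$ at level $\beta$. Fix $X\in\cl C$ and a
weight $\theta'\le\theta$ with
$\Sigma(X,\theta')\succeq\frac12\Sigma(X,\theta)$. For $t>0$, with probability
at least $1-2e^{-t^2/2}$,
\[
|S(X,\theta')-S(X,\theta)|\le(1+t)\sqrt{\beta/M}.
\]
\end{lemma}

\begin{proof}
Write $\Sigma,\Sigma'$ and $S,S'$ for the two covariances and the two
statistics. Condition on $g_\theta$, and write $g_{\theta'}=g_\theta+h$ with
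$h=D_{\theta-\theta'}^{1/2}\gamma$. By \eqref{eq:cov}, each row of $h*X$ has
law $\cl N(0,\Sigma-\Sigma')$. Hence $\E S'^2=S^2$.

By Lemma~\ref{lem:reg}(i), the triangle inequality in $\R^M$, and \eqref{eq:op}
applied to $X\Sigma'^{-1/2}$, the map $\gamma\mapsto S'$ has Lipschitz constant
at most
\[
\frac1{2\sqrt M}\max_\xi\theta_\xi^{1/2}\|\wh X(\xi)\|_{\Sigma'}
\le\frac{\sqrt{2\beta}}{2\sqrt M}\le\sqrt{\beta/M}.
\]
The Gaussian inequalities \eqref{eq:gauss} of Appendix~\ref{app:prep} give
$0\le S-\E S'\le(\operatorname{Var}S')^{1/2}\le\sqrt{\beta/M}$. They also give
$|S'-\E S'|\le t\sqrt{\beta/M}$ with the stated probability.
\end{proof}

\begin{lemma}[\bf Requantization Step]\label{lem:replace}
Let $\cl C$ be stabilized by $\theta$ at level $\beta$, and fix
$X,X'\in\cl C$. For $t>0$, with probability at least $1-e^{-t^2/2}$, the values
$S(X,\theta)$ and $S(X',\theta)$ are
$\big(C\tau L,\,(1+t\sqrt\beta)/\sqrt M\big)$-close.
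\end{lemma}

\begin{proof}
Let $\Sigma=\Sigma(X,\theta)$ and $Y=(X'-X)\Sigma^{-1/2}$. Condition (c) gives
$\|\wh Y(\xi)\|\le\tau\sqrt\beta$ for all $\xi$. By \eqref{eq:touched},
$\tr(Y^TD_{1-\theta}Y)\le24\tau^2$. Lemma~\ref{lem:split} of
Appendix~\ref{app:prep}, with $\sigma=5\tau$, shows that with the stated
probability
\[
g_\theta*Y=U+V,\qquad\max_i\|U_i\|\le15\tau\sqrt L,\qquad
\|V\|_F\le1+t\sqrt\beta .
\]
We turn $S(X,\theta)$ into $S(X',\theta)$ by three changes. First we add the
rows of $U\Sigma^{1/2}$ to the arguments of $P_\Sigma f$. By
Lemma~\ref{lem:reg}(ii), this changes the statistic by a factor at most
$e^{C\tau L}$ in either direction. Next we add the rows of $V\Sigma^{1/2}$. By
Lemma~\ref{lem:reg}(i), this changes it by at most $\|V\|_F/(2\sqrt M)$. Last
we replace $\Sigma$ by $\Sigma(X',\theta)$. By (b) and
Lemma~\ref{lem:reg}(iii), this costs another factor $e^{C\tau L}$.
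\end{proof}

\subsection{The Comparison Theorem}

\begin{theorem}[\bf Gaussian Comparison]\label{thm:main}
Fix $\Omega\subset\Z_N$ of size $M$, $0<\delta\le1$, and a function
$f:\R^3\to[0,1]$ with Lipschitz constant at most $N^3$. With probability at
least $1-N^{-10}$, every $X\in\cl X_K$ satisfies
\begin{equation}\label{eq:main}
\Big|\frac1M\sum_{i\in\Omega}f(X^T\varphi_i)-\E f(X^T\gamma)\Big|
\le\delta\,\E f(X^T\gamma)+\frac{C}{\delta^3}\,\frac{KL^9}{M}.
\end{equation}
\end{theorem}

The additive term is linear in $K/M$, even though $f$ may vary at the scale
$N^{-3}$. This is what allows us to count the few measurements that lie next to
a quantization threshold.

\begin{proof}
Replacing $f$ by $\max(f,1/N)$ changes both means by at most $1/N$. Also
$|P_{\rho^2I}f-f|\le\sqrt3N^3\rho\le1/N$. Since $M\le N$, these errors are
absorbed in \eqref{eq:main}. It thus suffices to assume $f\ge1/N$ and to
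compare $S(X,\mathbf0)^2$ with $S(X,\mathbf1)^2$.

Apply Proposition~\ref{prop:tree} with $\tau=c\delta/L^2$, for a small constant
$c$ fixed below. Then $J\le CL$ and $\Gamma=CKL^6/\delta^2$. Regard the cells
of $\cl P_0,\dots,\cl P_J$ as the nodes of a tree, and choose a representative
$Y_v$ in each node $v$. Let $\theta_v,\beta_v$ be the parameters of $v$. None
of these objects is random.

\emph{The good event.} Choose a cell of $\cl P_0$ uniformly, then a child
uniformly, and so on. Let $\pi_v$ be the probability of visiting $v$. The
$\pi_v$ sum to $1$ at each depth. Levels do not increase along a branch, so
Proposition~\ref{prop:tree}(iii) gives
$\log(1/\pi_v)\le(J+1)\Gamma/\beta_v$. Define
$t_v^2=2\log(10(J+1)N^{10}/\pi_v)$. Since $\beta_v\le3K$,
\begin{equation}\label{eq:balance}
\beta_v(1+t_v)^2\le CJ\Gamma\qquad\text{for every node }v.
\end{equation}
The right-hand side does not depend on the level.

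For each node $v$ with parent $u$, we apply two lemmas in the cell $u$, both
with $t=t_v$:
\begin{itemize}
\item Lemma~\ref{lem:replace}, to the pair $Y_u,Y_v$;
\item Lemma~\ref{lem:reveal}, to $Y_v$ and $\theta'=\theta_v$. This is allowed
because $\theta_u/2\le\theta_v\le\theta_u$.
\end{itemize}
For each leaf $v$, we also apply Lemma~\ref{lem:reveal} in the cell $v$, to
$Y_v$ and $\theta'=\mathbf0$, with $t=t_v$. This is allowed because the trace
in \eqref{eq:trace} is at most $\beta_v\le\frac12$, so that
\begin{equation}\label{eq:leaf}
\Sigma(Y_v,\theta_v)\preceq2\rho^2I=2\Sigma(Y_v,\mathbf0).
\end{equation}
The failure probabilities add up to at most
$\sum_v5e^{-t_v^2/2}\le\frac12N^{-10}$. We also require $\|g\|\le10\sqrt N$,
which fails with probability at most $e^{-40N}\le\frac12N^{-10}$.

\emph{The chain.} Assume that all these events hold. Let $X\in\cl X_K$, let
$v_0,\dots,v_J$ be the nodes containing it, and abbreviate their data by
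$Y_j,\theta_j$. Since $g_{\mathbf1}=0$, condition (b) and
Lemma~\ref{lem:reg}(iii) show that $S(X,\mathbf1)$ and $S(Y_0,\theta_0)$ are
$(C\tau L,0)$-close. By \eqref{eq:balance} and
Proposition~\ref{prop:tree}(ii), consecutive terms of the sequence
\[
S(Y_0,\theta_0),\ S(Y_1,\theta_0),\ S(Y_1,\theta_1),\ S(Y_2,\theta_1),\
\dots,\ S(Y_J,\theta_J),\ S(Y_J,\mathbf0)
\]
are $(C\tau L,C\sqrt{J\Gamma/M})$-close. Finally, (c) and \eqref{eq:leaf} give
$\|\wh X(\xi)-\wh{Y_J}(\xi)\|\le\sqrt2\rho\tau/\sqrt N$ for all $\xi$. By
\eqref{eq:op}, $\|g*(X-Y_J)\|_F\le2\rho$. Lemma~\ref{lem:reg}(i), with
$\Sigma=\rho^2I$, then gives $|S(X,\mathbf0)-S(Y_J,\mathbf0)|\le1/\sqrt M$.

Adding the parameters, $S(X,\mathbf0)$ and $S(X,\mathbf1)$ are
$(\alpha,r)$-close with
\[
\alpha\le CJ\tau L\le\delta/10,\qquad
r^2\le CJ^3\Gamma/M\le C\delta^{-2}KL^9/M,
\]
once $c$ is small enough. If $a\le e^\alpha(b+r)$, then
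\[
a^2\le e^{\delta/5}\big((1+\delta/4)b^2+(1+4/\delta)r^2\big)
\le(1+\delta)b^2+Cr^2/\delta .
\]
Using this in both directions proves \eqref{eq:main}.
\end{proof}

\begin{remark}
An $M\times N$ Toeplitz matrix with independent standard Gaussian diagonals and
$M\le N$ is a submatrix of a Gaussian circulant matrix of order $2N$.
Theorem~\ref{thm:main}, and Theorems~\ref{thm:embed}--\ref{thm:biht} below,
therefore cover such matrices too.
\end{remark}

\section{Dequantizing Subsampled Convolutions}
\label{sec:deq}

We return to the model \eqref{eq:model} and write $\epsilon_0=KL^9/M$.
Functions of one or two variables are handled in Theorem~\ref{thm:main} by
adding zero columns to $X$.

\subsection{Binary Stable Embedding}

For unit vectors $x,x'$, let $d_S(x,x')=\frac1\pi\arccos\langle x,x'\rangle$.
This is the probability that $\langle\gamma,x\rangle$ and
$\langle\gamma,x'\rangle$ have different signs, and it lies between
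$\|x-x'\|/\pi$ and $\|x-x'\|/2$. Let $d_H(x,x')$ be the fraction of entries in
which $\sign(\Phi x)$ and $\sign(\Phi x')$ differ.

\begin{theorem}[\bf Circulant Binary Embedding]\label{thm:embed}
Fix $\Omega$ and $0<\delta\le1$. With probability at least $1-2N^{-10}$, all
$x,x'\in\cl S_K$ satisfy
\[
|d_H(x,x')-d_S(x,x')|\le\delta\,d_S(x,x')+C\delta^{-3}KL^9/M .
\]
\end{theorem}

\begin{proof}
Let $s(t)=\max(-1,\min(1,Nt))$ and $f_0(t)=\min(1,(2-N|t|)_+)$. Then
$|\sign t-s(t)|\le f_0(t)$, and the standard Gaussian mean of $f_0$ is at most
$2/N$. By Theorem~\ref{thm:main} with $\delta=1$,
\begin{equation}\label{eq:margin}
\tfrac1M\sum_{i\in\Omega}f_0(\langle\varphi_i,x\rangle)\le C\epsilon_0
\qquad\text{for all }x\in\cl S_K .
\end{equation}
Apply Theorem~\ref{thm:main} again, at order $2K$, to
$f(z)=\frac12|s(z_1)-s(z_2)|$. This function differs from the indicator of
$\{\sign z_1\ne\sign z_2\}$ by at most $f_0(z_1)+f_0(z_2)$. Its empirical mean
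is thus within $C\epsilon_0$ of $d_H$, and its Gaussian mean within $4/N$ of
$d_S$.
\end{proof}

\subsection{Consistent Reconstruction}

\begin{theorem}[\bf Consistent Reconstruction Error]\label{thm:cons}
Fix $\Omega$ of size $M\ge CKL^9$ and an integer $1\le B\le\log_2N$. With
probability at least $1-N^{-10}$, for all $x,x'\in\cl S_K$,
\[
\cl Q_B[\Phi x]=\cl Q_B[\Phi x']\quad\Longrightarrow\quad
\|x-x'\|\le C\,2^{-B}\,\frac{KL^9}{M}.
\]
\end{theorem}

\begin{proof}
Let $E=\{z\in\R^2:\cl Q_B[z_1]\ne\cl Q_B[z_2]\}$ and
$Z=(\langle\gamma,x\rangle,\langle\gamma,x'\rangle)$. We first show that
\begin{equation}\label{eq:sep}
\P(Z\in E)\ge c\min(1,2^B\|x-x'\|).
\end{equation}
Write $Z=(aU+bV,aU-bV)$, where $U,V$ are independent standard Gaussians,
$b=\|x-x'\|/2$ and $a^2+b^2=1$. If $b\ge\frac12$, the threshold $0$ alone gives
$\P(Z\in E)\ge\frac13$.

Suppose $b<\frac12$, so that the density of $aU$ is at least $c$ on $[-2,2]$.
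At least $2^{B-1}$ thresholds lie in
$\cl G^{-1}([\frac14,\frac34])\subset[-1.2,1.2]$. They are at least
$4\cdot2^{-B}$ apart, because $\cl G'\le\frac14$. Their open neighborhoods of
radius $\min(b,2^{-B})$ are thus disjoint, lie in $[-2,2]$, and have total
length at least $\min(2^Bb,1)$. If $aU$ lies in one of them and $|V|\ge1$, then
$Z\in E$. This proves \eqref{eq:sep}.

Now take $f(z)=\min(1,N^3\operatorname{dist}(z,E^c))$. It vanishes outside $E$.
It equals $1$ on $E$ unless a coordinate is within $N^{-3}$ of a threshold, so
$\E f(Z)\ge\P(Z\in E)-2N^{-2}$. For a consistent pair, the empirical mean of
$f$ is zero. Theorem~\ref{thm:main}, at order $2K$ and with $\delta=\frac12$,
then gives $\E f(Z)\le C\epsilon_0$. Hence
$\min(1,2^B\|x-x'\|)\le C\epsilon_0$. The assumption on $M$ makes the
right-hand side smaller than $1$, and the claim follows.
\end{proof}

\begin{remark}
For $2\le K\le M$, this bound is optimal up to the factor $L^9$ among all
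matrices, by the classical counting argument \cite{GVT,JLBB}. Indeed, put
$k=K-1$ and map the unit ball of $\R^k$ into $\cl S_K$ by
$z\mapsto(2z,1-\|z\|^2,0,\dots,0)/(1+\|z\|^2)$. This map does not decrease
distances. The quantized measurements are determined by the signs of
$n=(2^B-1)M$ polynomials of degree at most $2$ in $z$. Such polynomials have at
most $(Cn/k)^k$ sign patterns \cite{PR}. By comparing volumes, some pattern
occupies a set of diameter at least $ck/n\ge c'2^{-B}K/M$.
\end{remark}

When the locations are random and the convolution is undersampled by a
polylogarithmic factor, the extra logarithms disappear. We then obtain the
measurement count known for Gaussian matrices \cite{JLBB}.

\begin{proposition}[\bf Random Sampling]\label{prop:random}
Let $CKL^9/N\le\epsilon\le1$. Draw the $M$ sampling locations independently and
uniformly in $\Z_N$, independently of $g$, with
\[
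M\ge C\,\frac K\epsilon\log\frac{eN}{K\epsilon}.
\]
With probability at least $1-2N^{-10}-2e^{-c\epsilon M}$, any
$x,x'\in\cl S_K$ with $\sign(\Phi x)=\sign(\Phi x')$ satisfy
$\|x-x'\|\le\epsilon$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:embed} with $\Omega=\Z_N$ and $\delta=\frac12$, and fix
$g$ in the resulting event. If $\|x-x'\|>\epsilon$, the signs of $g*x$ and
$g*x'$ differ on a subset of $\Z_N$ of density greater than $p=\epsilon/8$.

We use the double sampling bound of \cite{BEHW}. If a family of sets has at
most $n$ traces on any $2M$ points, and $M\ge8/p$, then $M$ independent samples
miss some member of measure greater than $p$ with probability at most
$2n2^{-pM/2}$. Sauer's lemma, applied on each support, gives here
$n\le[(eN/K)^K(2eM/K)^K]^2$. The assumption on $M$ implies $n\le2^{pM/4}$.
\end{proof}

\subsection{A Fast and Robust Decoder}

Let $y\in\{-1,1\}^M$, and let $\cl H_K$ keep $K$ entries of largest magnitude.
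Normalized binary iterative hard thresholding \cite{JLBB,FJPY} starts from any
$x^{(0)}\in\cl S_K$ and computes
\begin{equation}\label{eq:biht}
z^{(k)}=x^{(k)}+\frac{\sqrt{\pi/2}}{M}\,\Phi^T\big(y-\sign(\Phi x^{(k)})\big),
\qquad
x^{(k+1)}=\frac{\cl H_K(z^{(k)})}{\|\cl H_K(z^{(k)})\|}.
\end{equation}
If the denominator vanishes, $x^{(k+1)}$ is any point of $\cl S_K$. With the
FFT, an iteration takes $O(N\log N)$ operations. The next theorem is proved in
Appendix~\ref{app:biht}.

\begin{theorem}[\bf Fast One-Bit Reconstruction]\label{thm:biht}
Fix $\Omega$ and $0\le\eta\le1$. With probability at least $1-5N^{-10}$, the
following holds for every $x\in\cl S_K$ and every $y\in\{-1,1\}^M$ that differs
from $\sign(\Phi x)$ in at most $\eta M$ entries. For all $k\ge0$, the iterates
\eqref{eq:biht} satisfy
\[
\|x^{(k)}-x\|\le2^{1-k}+C\,\frac{KL^{11}}{M}+C\eta\sqrt{\log(e/\eta)},
\]
where the last term is $0$ if $\eta=0$.
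\end{theorem}

In particular, $\lceil\log_2M\rceil$ iterations reach the final accuracy.

\section{Conclusion}

For sparse signals, a subsampled Gaussian convolution attains the optimal error
decay of memoryless quantized CS, up to logarithms. This holds without
dithering, for every sparsity and every set of sampling locations. The reason
is that, once the dominant frequencies are equalized, the cost of describing a
signal and the variance of the associated noise are inversely proportional.

Some questions remain. For fixed locations, we have not determined the right
power of $\log N$. The fast decoder is analyzed for one bit only, and we do not
claim an efficient decoder with the gain $2^{-B}$. Finally, our proof uses
exact sparsity. For approximately sparse signals, a slower rate is unavoidable
even with Gaussian matrices \cite{CMY}, and we do not know whether convolutions
attain it.

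\appendices

\section{Preparatory Lemmata}
\label{app:prep}

We use the Gaussian concentration and Poincar\'e inequalities
\cite[Theorems 5.6 and 3.20]{BLM}. If $F$ is $\lambda$-Lipschitz on $\R^N$,
then for $t>0$
\begin{equation}\label{eq:gauss}
\P\big(F(\gamma)-\E F(\gamma)>\lambda t\big)\le e^{-t^2/2},\qquad
\operatorname{Var}F(\gamma)\le\lambda^2 .
\end{equation}
The first lemma is Maurey's argument, in the form used in \cite{RV,KMR}.

\begin{lemma}\label{lem:maurey}
Let $a>0$. The matrices $Y\in\R^{N\times3}$ with at most $2K$ nonzero rows and
$\|Y\|_F\le6$ can be partitioned into at most $\exp(C(1+K/a^2)L^2)$ pieces, so
that $\max_\xi\|\wh Y(\xi)-\wh{Y'}(\xi)\|\le a$ whenever $Y,Y'$ lie in the same
piece.
\end{lemma}

\begin{proof}
The absolute values of the entries of $Y$ sum to at most $R=15\sqrt K$. So $Y$
is the mean of a random matrix that is either zero or has a single nonzero
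entry, equal to $\pm R$. Let $\bar Y$ be the average of $n$ independent copies.
The Fourier transform of $\bar Y-Y$ has $6N$ real coordinates. By Hoeffding's
inequality, each exceeds $a/5$ in absolute value with probability at most
$2\exp(-na^2/(50R^2))$. For $n=\lceil50R^2a^{-2}\log(13N)\rceil$, some outcome
thus satisfies $\max_\xi\|\wh{\bar Y}(\xi)-\wh Y(\xi)\|\le\sqrt6a/5\le a/2$.
Group the matrices $Y$ according to such an outcome. There are at most
$(6N+1)^n$ groups.
\end{proof}

The second lemma splits a Gaussian convolution into a bounded part and a part
of small energy.

\begin{lemma}\label{lem:split}
Let $\theta$ be a weight and $h\sim\cl N(0,D_\theta)$. Fix $Y\in\R^{N\times3}$
with $\tr(Y^TD_\theta Y)\le\sigma^2$ and $\max_\xi\|\wh Y(\xi)\|\le a$. For
$t>0$, with probability at least $1-e^{-t^2/2}$,
\[
h*Y=U+V,\qquad\max_i\|U_i\|\le3\sigma\sqrt L,\qquad\|V\|_F\le2\sigma+at .
\]
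\end{lemma}

\begin{proof}
Write $h=D_\theta^{1/2}\gamma$ and $\kappa=\sigma(1+\sqrt{2L})\le3\sigma\sqrt L$.
As a function of $\gamma$, the norm $\|(h*Y)_i\|$ is $\sigma$-Lipschitz and has
mean at most $\sigma$. By \eqref{eq:gauss},
\[
\E\big(\|(h*Y)_i\|-\kappa\big)_+^2
\le\int_0^\infty2r\,e^{-(r+\sigma\sqrt{2L})^2/(2\sigma^2)}\,dr
\le2\sigma^2/N .
\]
Let $F(\gamma)$ be the Frobenius distance from $h*Y$ to the set of matrices
whose rows have norm at most $\kappa$. Summing over $i$ gives
$\E F^2\le2\sigma^2$. By \eqref{eq:op}, $F$ is $a$-Lipschitz, and
\eqref{eq:gauss} concludes.
\end{proof}

\section{Proof of Lemma~\ref{lem:reg}: ``Smoothed Test Functions''}
\label{app:reg}

For (i) and (ii), a linear change of variables reduces to $\Sigma=I$.
Differentiating the Gaussian density gives $\nabla P_If(z)=\E[\zeta f(z+\zeta)]$.
For a unit vector $e$, the Cauchy--Schwarz inequality and $f^2\le f$ give
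$|\langle e,\nabla P_If\rangle|\le\sqrt{P_If}$. This is (i).

Let $\mu$ be the law with density $f(z+\zeta)/P_If(z)$ with respect to that of
$\zeta$. This density is at most $N$. By Jensen's inequality,
\begin{equation}\label{eq:tilt}
\E_\mu\|\zeta\|^2\le4\log\E_\mu e^{\|\zeta\|^2/4}\le4\log(2^{3/2}N)\le8L .
\end{equation}
Since $\nabla\log P_If(z)=\E_\mu\zeta$, this proves (ii).

For (iii), let $\Sigma_r=\Sigma+r(\Sigma'-\Sigma)$ for $r\in[0,1]$. The matrix
$A_r=\Sigma_r^{-1/2}(\Sigma'-\Sigma)\Sigma_r^{-1/2}$ has operator norm at most
$\tau(1+\tau)\le2\tau$. Differentiating the density of $\cl N(0,\Sigma_r)$
gives
\[
\frac{d}{dr}\log P_{\Sigma_r}f(z)
=\tfrac12\,\E_{\mu_r}\big[\zeta^TA_r\zeta-\tr A_r\big],
\]
where $\mu_r$ has density proportional to $f(z+\Sigma_r^{1/2}\zeta)$. The bound
\eqref{eq:tilt} applies to $\mu_r$. The derivative is thus at most
$\tau(8L+3)\le11\tau L$ in absolute value, and we integrate over $r$. \qed

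\section{Proof of Proposition~\ref{prop:tree}: ``Stabilized Quantization Tree''}
\label{app:tree}

\emph{Step 1: splitting a set.} Given $\cl D\subset\cl X_K$, a weight $\theta$
and a level $\beta\le3K$, we split $\cl D$ in two passes.

The first pass quantizes uniformly, with step $\tau\rho^2/3$, the six free
entries of $\Sigma(X,\theta)$, which lie in $[-2,2]$. It creates at most
$(13/(\tau\rho^2))^6$ classes. Within a class, two such matrices differ by at
most $\tau\rho^2$ in operator norm. Since $\Sigma(X,\theta)\succeq\rho^2I$,
condition (b) holds on each class.

The second pass requires that, for all $X,X'$ in the same class,
\begin{equation}\label{eq:radius}
\|(X'-X)\Sigma(X,\theta)^{-1/2}\|_F\le6 .
\end{equation}
Fix $X^0$ in the class. The matrices $(X-X^0)\Sigma(X^0,\theta)^{-1/2}$ have at
most $2K$ nonzero rows, because right multiplication preserves zero rows. We
partition them by Lemma~\ref{lem:maurey} with $a=\tau\sqrt\beta/2$. By (b),
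$\|\cdot\|_{\Sigma(X,\theta)}\le2\|\cdot\|_{\Sigma(X^0,\theta)}$, so (c) holds
on each piece. Since $K/\beta\ge\frac13$, the two passes create at most
$\exp(CKL^2/(\tau^2\beta))$ pieces in total.

\emph{Step 2: the radius of a cell.} Let $X,X'$ lie in a set satisfying (b),
and put $\Sigma=\Sigma(X,\theta)$. By \eqref{eq:trace}, applied to $X$ and to
$X'$, and the triangle inequality,
\begin{equation}\label{eq:off}
\tfrac1N\sum_{\xi:\,\theta_\xi=1}\|\wh{X'}(\xi)-\wh X(\xi)\|_\Sigma^2
\le\big(\sqrt3+\sqrt{3(1+\tau)}\big)^2\le12.6 .
\end{equation}
If the set is stabilized, then by (c) and \eqref{eq:touched} the remaining
frequencies add at most $24\tau^2$. Parseval's identity then gives
\begin{equation}\label{eq:thirteen}
\|(X'-X)\Sigma^{-1/2}\|_F^2\le13 .
\end{equation}
Thus a stabilized cell has bounded radius relative to the hidden covariance,
however small that covariance has become.

\emph{Step 3: the first partition.} Take $\theta=\mathbf1$ and $\beta=3K$. For
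$X\in\cl X_K$, the matrix $X\Sigma(X,\mathbf1)^{-1/2}$ has at most $K$ nonzero
rows and squared Frobenius norm at most $3$. The Cauchy--Schwarz inequality
gives $\ell_\xi(X,\mathbf1)\le3K$, which is (a). Condition \eqref{eq:radius}
follows from \eqref{eq:off}. Step 1, applied to $\cl X_K$, yields $\cl P_0$.

\emph{Step 4: the children of a cell.} Let $\cl C$ be stabilized by $\theta$ at
level $\beta$. Consider the symmetric set of dominant frequencies
\[
\cl A=\{\xi:\ \ell_\xi(X,\theta)>\beta/2\text{ for some }X\in\cl C\}.
\]
Put $\theta'_\xi=\theta_\xi/2$ on $\cl A$, and $\theta'_\xi=\theta_\xi$
elsewhere. This weight depends on the cell only. For $X\in\cl C$, let
$\lambda(X)\in[1,2]$ be the least number with
$\Sigma(X,\theta)\preceq\lambda(X)\Sigma(X,\theta')$. Divide $\cl C$ into two
parts, and give them the levels
\[
\beta'=\tfrac34\beta\ \text{ where }\lambda(X)\le\tfrac32,\qquad
\beta'=\beta\ \text{ where }\lambda(X)>\tfrac32 .
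\]

We check (a) for $(\theta',\beta')$. By construction,
$\theta'_\xi\|\wh X(\xi)\|^2_{\Sigma(X,\theta)}\le\beta/2$ for all $\xi$. Hence
$\ell_\xi(X,\theta')\le\lambda(X)\beta/2\le\beta'$. For the lower bound, recall
that $\Sigma(X,\theta')\preceq\Sigma(X,\theta)$. If $\xi\notin\cl A$ and
$\theta'_\xi<1$, then $\ell_\xi(X,\theta')\ge\ell_\xi(X,\theta)\ge\beta/8$. If
$\xi\in\cl A$, comparison through (b) and (c) with the point that puts $\xi$ in
$\cl A$ gives
\[
\ell_\xi(X,\theta)^{1/2}\ge\Big(\frac{\beta}{2(1+\tau)}\Big)^{1/2}
-\tau\sqrt\beta\ge\tfrac12\sqrt\beta .
\]
Hence $\ell_\xi(X,\theta')\ge\frac12\ell_\xi(X,\theta)\ge\beta/8$. In both
cases this is at least $\beta'/8$.

Since $\Sigma(X,\theta')\succeq\frac12\Sigma(X,\theta)$, inequality
\eqref{eq:thirteen} implies \eqref{eq:radius} for $\theta'$. We apply Step 1 to
each part with its parameters $(\theta',\beta')$. The nonempty pieces are the
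children of $\cl C$. They are stabilized and satisfy (ii). As
$\beta'\ge\frac34\beta$, they satisfy (iii) if the constant in $\Gamma$ is
large enough.

\emph{Step 5: the depth.} Follow one $X$ down the tree and consider the product
$\beta\det\Sigma(X,\theta)$. If $\lambda(X)\le\frac32$, the level is multiplied
by $\frac34$ and the determinant does not increase. Otherwise the level is
unchanged. In that case the eigenvalues of
$\Sigma(X,\theta')^{-1}\Sigma(X,\theta)$ are all at least $1$ and one exceeds
$\frac32$, so the determinant is multiplied by at most $\frac23$. The product
is therefore multiplied by at most $\frac34$ at each step.

Initially the product is at most $3K\cdot2^3\le24N$, by Hadamard's inequality.
The determinant is always at least $\rho^6=N^{-30}$. At depth $J$ we obtain
$\beta\le24N^{31}(3/4)^J\le1/N$, which completes (i). \qed

\section{Proof of Theorem~\ref{thm:biht}: ``Fast One-Bit Reconstruction''}
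\label{app:biht}

The iteration involves an unbounded test function, so we first control the
large measurements.

\begin{lemma}\label{lem:tail}
Let $T=C_0L^{3/2}$, with $C_0$ a large absolute constant. With probability at
least $1-N^{-10}$, every $w\in\cl S_{2K}$ satisfies
$\sum_{i\in\Z_N}(|(g*w)_i|-T)_+\le CKL^3$.
\end{lemma}

\begin{proof}
Let $a_j=2^{-j}\sqrt{2K}$, and let $n\le CL$ be the first index with
$a_n\le N^{-1/2}$. For $1\le j\le n$, Lemma~\ref{lem:maurey} gives a set of at
most $\exp(CKL^2/a_j^2)$ points of $\cl S_{2K}$ that contains, for each $w$, a
point $w_j$ with $\max_\xi|\wh w(\xi)-\wh{w_j}(\xi)|\le a_j$. The same
inequality holds for $w_0=0$.

A difference $w_j-w_{j-1}$ has norm at most $2$ and Fourier coefficients at
most $3a_j$ in modulus. There are at most $\exp(CKL^2/a_j^2)$ such differences.
Apply Lemma~\ref{lem:split} to each, with $\theta=\mathbf1$ and
$t=C\sqrt KL/a_j$, and require $\|g\|\le10\sqrt N$. For $C$ large, the total
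failure probability is at most $N^{-10}$. By \eqref{eq:op},
$\|g*(w-w_n)\|\le10$. Summing over $j$ gives $g*w=p+q$ with
$\max_i|p_i|\le6n\sqrt L\le T/2$ and $\|q\|\le C\sqrt KL^2$. Finally,
$(|p_i+q_i|-T)_+\le(|q_i|-T/2)_+\le q_i^2/(2T)$.
\end{proof}

\emph{Step 1: approximate invertibility.} Let $x,u\in\cl S_K$ and
$w\in\cl S_{2K}$, and let $X\in\cl X_{4K}$ have columns $x,u,w$. For a function
$F$ on $\R^3$, write $\E F=\E F(X^T\gamma)$ and
$\E_MF=\frac1M\sum_{i\in\Omega}F(X^T\varphi_i)$. Let
$F_0(z)=(\sign z_1-\sign z_2)z_3$. Then
\[
\sqrt{\pi/2}\;\E F_0=\langle x-u,w\rangle,\qquad
\sqrt{\pi/2}\;\E|F_0|\le3\|x-u\| .
\]
The identity follows from
$\E[\gamma\sign\langle\gamma,x\rangle]=\sqrt{2/\pi}\,x$. For the inequality,
project $\gamma$ on a plane containing $x$ and $u$. Whether the signs differ
depends only on the direction of this projection, and it happens with
probability $d_S(x,u)\le\|x-u\|/2$. Given the direction, the mean of
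$|\langle\gamma,w\rangle|$ is at most $\sqrt{\pi/2}+\sqrt{2/\pi}$.

Take $s$ and $f_0$ from the proof of Theorem~\ref{thm:embed}, and define
$F(z)=(s(z_1)-s(z_2))\max(-T,\min(T,z_3))$. We have
\[
|F_0(z)-F(z)|\le T\big(f_0(z_1)+f_0(z_2)\big)+2(|z_3|-T)_+ .
\]
The Gaussian mean of the right-hand side is at most $CT/N$. By
\eqref{eq:margin} and Lemma~\ref{lem:tail}, its empirical mean is at most
$CT\epsilon_0$. Apply Theorem~\ref{thm:main}, at order $4K$ and with
$\delta=\frac1{24}$, to the positive and negative parts of $F/(2T)$. This gives
$|\E_MF-\E F|\le\frac1{24}\E|F|+CT\epsilon_0$. Therefore, for all such $x,u,w$,
\begin{equation}\label{eq:raic}
\big|\sqrt{\pi/2}\;\E_MF_0-\langle x-u,w\rangle\big|
\le\tfrac18\|x-u\|+CT\epsilon_0 .
\end{equation}

\emph{Step 2: bit flips.} This step is void if $\eta=0$. Otherwise let
$T_\eta=\sqrt{2\log(e/\eta)}$ and $f_\eta(t)=\min(1,(|t|-T_\eta)_+/T)$. The
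standard Gaussian mean of $Tf_\eta$ is at most $e^{-T_\eta^2/2}\le\eta$.
Moreover,
\[
|t|\le T_\eta+Tf_\eta(t)+(|t|-T)_+ .
\]
Apply Theorem~\ref{thm:main} to $f_\eta$, at order $2K$ and with $\delta=1$,
and use Lemma~\ref{lem:tail}. For all $w\in\cl S_{2K}$ and all
$I\subset\Omega$ with $\#I\le\eta M$,
\begin{equation}\label{eq:flips}
\tfrac1M\sum_{i\in I}|\langle\varphi_i,w\rangle|
\le\eta T_\eta+2\eta+CT\epsilon_0 .
\end{equation}
We have used Theorem~\ref{thm:main} four times and Lemma~\ref{lem:tail} once.
So \eqref{eq:raic} and \eqref{eq:flips} hold together with probability at least
$1-5N^{-10}$.

\emph{Step 3: contraction.} Put
$\Delta=T\epsilon_0+\eta\sqrt{\log(e/\eta)}$. By \eqref{eq:raic} with
$u=x^{(k)}$, and \eqref{eq:flips} with $I$ the set of flipped bits,
\[
\sup_{w\in\cl S_{2K}}\langle z^{(k)}-x,w\rangle
\le\tfrac18\|x^{(k)}-x\|+C\Delta .
\]
Let $p=\cl H_K(z^{(k)})$, and let $\tilde z$ be the restriction of $z^{(k)}$ to
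the union of the supports of $p$ and $x$. The supremum above bounds
$\|\tilde z-x\|$. Since $p$ is a best $K$-term approximation of $\tilde z$, we
have $\|p-x\|\le2\|\tilde z-x\|$. Since $x^{(k+1)}$ is a nearest unit vector to
$p$, we have $\|x^{(k+1)}-x\|\le2\|p-x\|$. Hence
\[
\|x^{(k+1)}-x\|\le\tfrac12\|x^{(k)}-x\|+C\Delta .
\]
The theorem follows by induction, because $\|x^{(0)}-x\|\le2$ and
$T\epsilon_0\le CKL^{11}/M$. \qed

\begin{thebibliography}{99}

\bibitem{BB} P. T. Boufounos and R. G. Baraniuk, ``1-bit compressive sensing,''
in \emph{Proc. CISS}, 2008.

\bibitem{JLBB} L. Jacques, J. N. Laska, P. T. Boufounos, and R. G. Baraniuk,
``Robust 1-bit compressive sensing via binary stable embeddings of sparse
vectors,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.

\bibitem{MM} N. Matsumoto and A. Mazumdar, ``Binary iterative hard thresholding
converges with optimal number of measurements for 1-bit compressed sensing,''
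\emph{J. ACM}, vol. 71, 2024.

\bibitem{KMR} F. Krahmer, S. Mendelson, and H. Rauhut, ``Suprema of chaos
processes and the restricted isometry property,'' \emph{Comm. Pure Appl.
Math.}, vol. 67, 2014.

\bibitem{DJR} S. Dirksen, H. C. Jung, and H. Rauhut, ``One-bit compressed
sensing with partial Gaussian circulant matrices,'' \emph{Inf. Inference},
vol. 9, 2020.

\bibitem{JHF} L. Jacques, D. K. Hammond, and M. J. Fadili, ``Stabilizing
nonuniformly quantized compressed sensing with scalar companders,''
arXiv:1206.6003, 2012.

\bibitem{DM} S. Dirksen and S. Mendelson, ``Robust one-bit compressed sensing
with partial circulant matrices,'' \emph{Ann. Appl. Probab.}, vol. 33, 2023.

\bibitem{XJ} C. Xu and L. Jacques, ``Quantized compressive sensing with RIP
matrices: the benefit of dithering,'' \emph{Inf. Inference}, vol. 9, 2020.

\bibitem{ALPV} A. Ai, A. Lapanowski, Y. Plan, and R. Vershynin, ``One-bit
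compressed sensing with non-Gaussian measurements,'' \emph{Linear Algebra
Appl.}, vol. 441, 2014.

\bibitem{FKS} J.-M. Feng, F. Krahmer, and R. Saab, ``Quantized compressed
sensing for random circulant matrices,'' \emph{Appl. Comput. Harmon. Anal.},
vol. 47, 2019.

\bibitem{CY} J. Chen and M. Yuan, ``Optimal quantized compressed sensing via
projected gradient descent,'' arXiv:2407.04951, 2024.

\bibitem{FJPY} M. P. Friedlander, H. Jeong, Y. Plan, and \"O. Y{\i}lmaz,
``NBIHT: An efficient algorithm for 1-bit compressed sensing with optimal error
decay rate,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.

\bibitem{RV} M. Rudelson and R. Vershynin, ``On sparse reconstruction from
Fourier and Gaussian measurements,'' \emph{Comm. Pure Appl. Math.}, vol. 61,
2008.

\bibitem{Bou} J. Bourgain, ``An improved estimate in the restricted isometry
problem,'' in \emph{Geometric Aspects of Functional Analysis}, Springer, 2014.

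\bibitem{HR} I. Haviv and O. Regev, ``The restricted isometry property of
subsampled Fourier matrices,'' arXiv:1507.01768, 2015.

\bibitem{BIK} W. Burstein, A. Iosevich, and B. Krause, ``Fourier ratio and
restricted isometry via entropic descent,'' arXiv:2609.22568, 2026.

\bibitem{Eld} R. Eldan, ``Thin shell implies spectral gap up to polylog via a
stochastic localization scheme,'' \emph{Geom. Funct. Anal.}, vol. 23, 2013.

\bibitem{EC} W. H. R. Equitz and T. M. Cover, ``Successive refinement of
information,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.

\bibitem{CLMMPS} M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, and
A. Sidford, ``Uniform sampling for matrix approximation,'' in \emph{Proc.
ITCS}, 2015.

\bibitem{GVT} V. K. Goyal, M. Vetterli, and N. T. Thao, ``Quantized
overcomplete expansions in $\R^N$: analysis, synthesis, and algorithms,''
\emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.

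\bibitem{PR} R. Pollack and M.-F. Roy, ``On the number of cells defined by a
set of polynomials,'' \emph{C. R. Acad. Sci. Paris}, vol. 316, 1993.

\bibitem{BEHW} A. Blumer, A. Ehrenfeucht, D. Haussler, and M. K. Warmuth,
``Learnability and the Vapnik--Chervonenkis dimension,'' \emph{J. ACM},
vol. 36, 1989.

\bibitem{CMY} J. Chen, A. Mazumdar, and M. Yuan, ``Near-optimal lower bounds on
one-bit compressed sensing of approximately sparse signals,''
arXiv:2607.06750, 2026.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration
Inequalities}. Oxford University Press, 2013.

\end{thebibliography}
\end{document}
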